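\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper, hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}^{d-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}

\title[The infinitesimal Morera theorem for convex contours]
{The infinitesimal Morera theorem for convex contours and a centered divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

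\begin{document}

\begin{abstract}
It is shown that a continuous function is holomorphic if, at every point, its
integrals over the copies of size $r$ of a fixed convex curve, centered at that
point, are $o(r^2)$. This solves the problem of Gaier and Zalcman, recently
settled for circles, for all convex contours, including squares and triangles.
The result follows from a divergence theorem for bounded vector fields in $\R^d$
in which the divergence is computed from centered copies of a single convex body.
The main tool is a domination principle for distributions in
$B^{-1}_{\infty,\infty}$, which replaces the maximum principle.
\end{abstract}

\maketitle

\section{Introduction}
Let $K \subset \mathbb{C}$ be a convex body with barycenter at the origin. By
Green's formula, a continuously differentiable function $f$ on an open set $U$ is
holomorphic if and only if
\begin{equation}\label{eq:morera}
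  \int_{\partial(z + rK)} f(\zeta)\, d\zeta = o(r^2), \qquad r \downarrow 0,
\end{equation}
at every $z \in U$. Condition \eqref{eq:morera} involves no derivatives, and the
infinitesimal Morera problem asks whether it still implies holomorphy when $f$ is
only continuous. No uniformity in $z$ is assumed.

If the corresponding condition is imposed on all small squares \emph{containing}
$z$, then holomorphy follows by bisection; see \cite[Chapter VI]{saks} for the
classical results of this type. For \emph{centered} contours the argument breaks
down, because the point found by bisection need not be the center of any of the
squares. The question for centered circles was posed by Gaier and Zalcman
\cite[Problem 7.28]{hayman}, and Guo and Xiao \cite{guoxiao} recently answered it
affirmatively. They express circular integrals through circular means of a
potential and apply Blaschke's criterion for harmonicity. This relies on the link
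between circles and the Laplacian. Apart from circles and their affine images, the
problem appears to have been open for every contour. This paper solves it for all
convex contours, and in all dimensions.

\subsection{Morera and divergence theorems}
The planar result reads as follows.

\begin{theorem}\label{thm:morera}
Let $K \subset \mathbb{C}$ be a convex body with barycenter $0$, and let $f$ be a
locally bounded Borel function on an open set $U \subset \mathbb{C}$. If
\eqref{eq:morera} holds at every $z \in U$, then $f$ agrees almost everywhere with
a holomorphic function. In particular, $f$ is holomorphic if it is continuous.
\end{theorem}

For the real-variable version, let $d \geq 2$, let $U \subset \R^d$ be open, and
let $K \subset \R^d$ be a bounded set of finite perimeter and positive measure.
The \emph{upper $K$-divergence} of a locally bounded Borel vector field
$v : U \to \R^d$ is
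\[
  \overline{D}_K v(x) := \limsup_{r \downarrow 0} |\Phi_v(x,r)|,
  \qquad
  \Phi_v(x,r) := \frac{1}{|rK|} \int_{\partial(x + rK)} v \cdot n \; d\HH .
\]
Here $n$ is the outer normal and the integral is taken over the reduced boundary.
A set $Z \subset U$ will be called \emph{negligible for $v$} if it is a countable
union of compact sets of zero $\HH$-measure or, when $v$ is continuous, of finite
$\HH$-measure.

\begin{theorem}\label{thm:div}
Let $K \subset \R^d$ be a convex body with barycenter $0$, and let $v : U \to \R^d$
be a locally bounded Borel vector field. Suppose that
\begin{enumerate}[(i)]
  \item $\overline{D}_K v < \infty$ outside a set which is negligible for $v$;
  \item $\overline{D}_K v \leq g$ almost everywhere, for some $g \in L^d_{\loc}(U)$.
\end{enumerate}
Then the distribution $\Div v$ is a function, and $|\Div v| \leq g$ almost
everywhere.

If $v$ is continuous, then moreover $\Phi_v(x,r) \to \Div v(x)$ for almost every
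$x$, and the Gauss--Green formula holds on every set of finite perimeter that is
compactly contained in $U$.
\end{theorem}

For balls, divergence theorems based on a pointwise divergence of this kind go
back to Shapiro \cite{shapiro}. The related theorem of Ash, Cohen, Freiling and
Rinne \cite{acfr} on the symmetric mixed derivative in the plane uses centered
rectangles of all aspect ratios. Theorem \ref{thm:div} uses a single shape, and it
seems to be new already for cubes, continuous fields and $g = 0$.

Under a H\"older condition, neither the shape of $K$ nor its position matters.

\begin{theorem}\label{thm:holder}
Theorem \ref{thm:div} holds for every bounded set $K$ of finite perimeter and
positive measure, provided that $v$ is locally H\"older continuous with an exponent
$\alpha > 1/2$ and that $g \in L^q_{\loc}(U)$ for some $q > 2d$.
\end{theorem}

Whether \eqref{eq:morera} implies holomorphy for all continuous $f$ when the
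contour is not convex, or when the origin is an arbitrary interior point of $K$, is
not decided here.

\subsection{Domination principle}
The above theorems will be deduced from a statement on approximate identities. For
$0 < \gamma \leq 1$, call a compactly supported function $k \geq 0$ on $\R^d$ a
\emph{$\gamma$-admissible kernel} if
\begin{equation}\label{eq:admissible}
  \int_{\R^d} k \, dx = 1, \qquad \re \widehat{k} \geq 0, \qquad
  k \in B^{2\gamma}_{1,\infty}(\R^d).
\end{equation}
Its dyadic dilates are denoted by $k_i = 2^{id} k(2^i \cdot)$.

\begin{theorem}\label{thm:domination}
Let $k$ be $\gamma$-admissible. Let $S \in B^{-\gamma}_{\infty,\infty}(\R^d)$ be real
and let $0 \leq g \in L^{d/\gamma}(\R^d)$. If
\begin{equation}\label{eq:domination}
  |(S \ast k_i)(x)| \leq (g \ast k_i)(x), \qquad x \in \supp S, \quad i \in \N_0,
\end{equation}
then $S$ is a function and $|S| \leq g$ almost everywhere.
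\end{theorem}

As in the domination principle of potential theory \cite{landkof}, the inequality
\eqref{eq:domination} is assumed only on the support of $S$, which may be a null
set. However, $S$ is not assumed to be a measure, and $k$ need not be associated
with any operator that obeys a maximum principle.

The proof has two parts. An energy argument shows that $S = 0$ if all the functions
$S \ast k_i$ vanish on $\supp S$ (Proposition \ref{prop:rigidity}). By compactness,
this yields an inequality for a maximal function of Peetre type \cite{peetre}, whose
error term can be absorbed because the maximal function is finite a priori. This
absorption is the technique used for sub-mean-value inequalities in \cite{st} and
\cite[Proposition 3.2]{kvv}. The passage to a limit object on whose support an
operator vanishes is familiar from reflectionless measures \cite{jn}.

Convexity enters only through Proposition \ref{prop:kernel}, which produces a
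$1$-admissible kernel by averaging the indicator functions of the dilates of $-K$.

\subsection*{Notation}
We write $X \lesssim Y$ if $X \leq CY$, where $C$ may depend on the objects that are
fixed in the statement at hand. Lebesgue measure is denoted by $|\cdot|$, and
$\langle \xi \rangle = (1 + |\xi|^2)^{1/2}$. The Fourier transform is normalized by
$\widehat{f}(\xi) = \int f(x) e^{-ix\cdot\xi}\, dx$, and $H^s$ is the $L^2$-Sobolev
space. For a kernel $h$ on $\R^d$, put $D_r h = r^{-d} h(\cdot/r)$ and
$h_i = D_{2^{-i}} h$. All cutoff functions are real-valued.

\section{Besov spaces and admissible kernels}\label{sec:prelim}
In this section $0 < \gamma \leq 1$ is fixed and $p := d/\gamma$.

\subsection{Besov spaces}
Choose a real even Schwartz function $\psi$ with $\widehat{\psi}(\xi) = 1$ for
$|\xi| \leq 1$ and $\widehat{\psi}(\xi) = 0$ for $|\xi| \geq 2$. Put
$P_j f = f \ast \psi_j$, $\Delta_0 = P_0$ and $\Delta_j = P_j - P_{j-1}$ for
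$j \geq 1$. The space $B^s_{q,\infty}$ is normed by
$\sup_{j \geq 0} 2^{js} \|\Delta_j f\|_{L^q}$, and we abbreviate
$\CC^s := B^s_{\infty,\infty}$. The following standard facts will be used; see
\cite{triebel}.
\begin{enumerate}[(B1)]
  \item Multiplication by $\chi \in C_c^\infty$ is bounded on $B^s_{q,\infty}$, with
  norm controlled by the sup norms of finitely many derivatives of $\chi$.
  \item If $f \in \CC^s$ is supported in a fixed ball, then
  $\|\Delta_j f\|_{L^2} \lesssim 2^{-js} \|f\|_{\CC^s}$.
  \item For $0 < s < 1$, $\CC^s$ is the space of bounded $s$-H\"older functions.
  First order derivatives map $\CC^s$ into $\CC^{s-1}$ and $L^\infty$ into $\CC^{-1}$.
  \item $L^p \subset \CC^{-\gamma}$ and $B^{2\gamma}_{1,\infty} \subset L^{p'}$, where
  $1/p + 1/p' = 1$.
\end{enumerate}

Let $S \in \CC^{-\gamma}$ and $h \in B^{2\gamma}_{1,\infty}$ have norm at most $1$.
Then
\[
  \|\Delta_j (S \ast h_i)\|_{L^\infty}
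  \leq \sum_{|l-j| \leq 1} \|\Delta_l S\|_{L^\infty} \|\Delta_j h_i\|_{L^1}
  \lesssim 2^{\gamma j} \min\{1, 2^{-2\gamma(j-i)}\},
\]
and therefore
\begin{equation}\label{eq:conv}
  \|S \ast h_i\|_{L^\infty} \lesssim 2^{\gamma i}, \qquad
  \|S \ast h_i\|_{\CC^\gamma} \lesssim 2^{2\gamma i}, \qquad i \in \N_0 .
\end{equation}
In particular, the functions $S \ast k_i$ in Theorem \ref{thm:domination} are
continuous.

\subsection{Commutator estimates}
Localization will rely on the next lemma.

\begin{lemma}\label{lem:commutator}
Let $k$ be $\gamma$-admissible and $\chi \in C_c^\infty(\R^d)$. For $i \in \N_0$, put
\[
  C_i S := (\chi S) \ast k_i - \chi \, (S \ast k_i).
\]
\begin{enumerate}[(i)]
  \item $\|C_i S\|_{L^\infty} \lesssim \|S\|_{\CC^{-\gamma}}$.
  \item If $a, b \geq 0$ and $a + b \leq 2\gamma$, then, for $f \in C_c^\infty(\R^d)$,
  \[
    |\langle C_i S, f \rangle| \lesssim 2^{(a+b-1)i} \|f\|_{H^{-a}} \|S\|_{H^{-b}} .
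  \]
\end{enumerate}
The constants do not depend on $i$, $a$ and $b$.
\end{lemma}

\begin{proof}
(i) For fixed $x$ and $i$, let $m(z) = 2^i (\chi(x - 2^{-i}z) - \chi(x))$. Then
$C_i S(x) = 2^{-i} (S \ast (mk)_i)(x)$. On a bounded neighborhood of $\supp k$, the
function $m$ and each of its derivatives are bounded uniformly in $x$ and $i$.
Hence (B1) and \eqref{eq:conv} give
$|C_i S(x)| \lesssim 2^{(\gamma - 1)i} \|S\|_{\CC^{-\gamma}}$.

(ii) The last condition in \eqref{eq:admissible} implies
$|\widehat{k}(\xi)| \lesssim \langle \xi \rangle^{-2\gamma}$. As $k$ has compact
support, $\widehat{k}$ is reproduced by convolution with a Schwartz function, so
$\nabla \widehat{k}$ obeys the same bound. With $t = 2^{-i}$,
\[
  \widehat{C_i S}(\xi) = (2\pi)^{-d} \int \widehat{\chi}(\xi - \zeta)
  \big( \widehat{k}(t\xi) - \widehat{k}(t\zeta) \big) \widehat{S}(\zeta) \, d\zeta .
\]
The mean value theorem and the inequality
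$\langle t\xi \rangle^{-2\gamma} \leq (t \langle \xi \rangle)^{-a-b}$ give
\[
  |\widehat{k}(t\xi) - \widehat{k}(t\zeta)| \, \langle \xi \rangle^a \langle \zeta \rangle^b
  \lesssim t \, \langle \xi - \zeta \rangle^5 \langle t\xi \rangle^{-2\gamma}
     \langle \xi \rangle^{a+b}
  \leq t^{1-a-b} \langle \xi - \zeta \rangle^5 .
\]
Since $\langle \cdot \rangle^5 \widehat{\chi} \in L^1$, the claim follows from Young's
inequality.
\end{proof}

\section{Admissible kernels associated with a set}\label{sec:kernels}
Let $K$ be a bounded set of finite perimeter and positive measure, and put
$\varphi := |K|^{-1} \one_{-K}$. Thus $(f \ast D_r \varphi)(x)$ is the mean of $f$ over
$x + rK$. This section constructs admissible kernels of the form
\begin{equation}\label{eq:mixture}
  k = \int_0^\infty w(r) \, D_r \varphi \, dr,
\end{equation}
where $w$ is a probability density with bounded support.

\subsection{General sets}
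For small $\gamma$, no geometry is required.

\begin{lemma}\label{lem:general}
If $0 < \gamma < 1/2$ and $w(r) = c\, r^{2\gamma - 1} \max\{1-r, 0\}$, then the kernel
\eqref{eq:mixture} is $\gamma$-admissible.
\end{lemma}

\begin{proof}
The function $w$ is convex, nonincreasing and integrable on $(0,\infty)$, so its
cosine transform is nonnegative. Hence
\[
  \re \widehat{k}(\xi)
  = \int_{\R^d} \varphi(x) \int_0^\infty w(r) \cos(r\, x \cdot \xi) \, dr \, dx \geq 0 .
\]
Since $\nabla \varphi$ is a finite measure,
$\|\Delta_j D_r \varphi\|_{L^1} \lesssim \min\{1, (2^j r)^{-1}\}$ for $0 < r \leq 1$.
Integration against $w$ gives $\|\Delta_j k\|_{L^1} \lesssim 2^{-2\gamma j}$.
\end{proof}

\subsection{Log-concave functions}
The position of the barycenter is used through the following inequality. Its proof
is a comparison with a one-sided exponential, in the spirit of Gr\"unbaum
\cite{grunbaum} and Fradelizi \cite{fradelizi}.

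\begin{lemma}\label{lem:logconcave}
Let $A$ be a compactly supported log-concave probability density on $\R$ with
$\int h A(h) \, dh = 0$. Then
\[
  I_A(\sigma) := \int_{\R} \frac{A(0) - A(h)}{|h|^{\sigma}} \, dh
  \qquad \text{satisfies} \qquad \inf_{1 < \sigma < 2} I_A(\sigma) > 0 .
\]
\end{lemma}

\begin{proof}
The origin is an interior point of $\supp A$. Thus $A$ is positive and Lipschitz near
$0$, the integral converges, and $A(h) \leq A(0) e^{-\lambda h}$ for some
$\lambda \in \R$ and all $h$. If $\lambda = 0$, choose $R \geq 1$ with
$\supp A \subset [-R,R]$. Then
$I_A(\sigma) \geq A(0) \int_{|h| > R} h^{-2} \, dh > 0$.

If $\lambda \neq 0$, put $B(h) = A(h/\lambda)/A(0)$, so that
$I_A(\sigma) = A(0) |\lambda|^{\sigma - 1} I_B(\sigma)$. Let
$B_0(h) = e^{-h} \one_{[-1,\infty)}(h)$. Then $B(0) = B_0(0) = 1$, and both functions
have vanishing first moment. Each of $B_0(h) - B(h)$ and $|h|^{-\sigma} + h$ is
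nonnegative for $h \geq -1$ and nonpositive for $h < -1$. Consequently,
\[
  I_B(\sigma) - I_{B_0}(\sigma)
  = \int_{\R} (B_0(h) - B(h)) \, (|h|^{-\sigma} + h) \, dh \geq 0 .
\]
Finally, $2\cosh h - 2 \leq 1.1\, h^2$ on $[0,1]$, whence
\[
  I_{B_0}(\sigma)
  = \int_0^1 \frac{2 - 2\cosh h}{h^\sigma} \, dh
    + \int_1^\infty \frac{2 - e^{-h}}{h^\sigma} \, dh
  \geq -1.1 + (2 - e^{-1}) > \frac12 . \qedhere
\]
\end{proof}

\subsection{Convex bodies}
The next proposition is the geometric core of the paper. Step 3 of its proof uses
the relation between Fourier transforms and fractional derivatives of parallel
section functions, which is due to Gardner, Koldobsky and Schlumprecht \cite{gks} in
the origin-symmetric case.

\begin{proposition}\label{prop:kernel}
Let $K \subset \R^d$ be a convex body with barycenter $0$. Then there is a
$1$-admissible kernel $k$ of the form \eqref{eq:mixture} such that
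$\int_0^\infty w(r) r^{-1} \, dr < \infty$ and $\nabla k \in L^1$.
\end{proposition}

\begin{proof}
Fix a nonzero even $\beta \in C_c^\infty(\R)$ with $\beta \geq 0$ and
$\widehat{\beta} \geq 0$. Define
\[
  b := \int_0^\infty r^2 \beta(r) \, D_r \varphi \, dr, \qquad
  q_\theta(\rho) := \re \widehat{b}(\rho\theta), \quad |\theta| = 1, \ \rho > 0 .
\]
Since $\widehat{b}(0) > 0$, there are $\rho_0, c_0 > 0$ with $q_\theta(\rho) \geq c_0$
for all $\theta$ and all $\rho \leq \rho_0$. The kernel $k$ will be an average of
dilates of $b$.

\medskip\noindent
\textbf{Step 1.} \emph{(Regularity of $b$).}
Choose $\zeta \in C_c^\infty((1/2,2))$ with $\sum_{j \in \mathbb{Z}} \zeta(2^j r) = 1$ for
$r > 0$, and let $N$ be the Minkowski functional of $-K$. Then
\[
  b = \sum_{j \in \mathbb{Z}} 2^{-3j} D_{2^{-j}} (\kappa^j \circ N), \qquad
  \kappa^j(t) := \frac{1}{|K|} \int_t^\infty s^{2-d} \beta(2^{-j}s) \zeta(s) \, ds .
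\]
The functions $\kappa^j$ are uniformly bounded in $C^2$, vanish on $[2,\infty)$, and
are zero for all sufficiently negative $j$. Since $N$ is convex and Lipschitz,
$\nabla^2 N$ is a locally finite measure. Hence the $L^1$-norms of
$\nabla(\kappa^j \circ N)$ and the total variations of $\nabla^2 (\kappa^j \circ N)$ are
uniformly bounded. Summing over $j$, we find that $\nabla b \in L^1$ and that
$\nabla^2 b$ is a finite measure. In particular,
$|q_\theta(\rho)| \lesssim \langle \rho \rangle^{-2}$.

\medskip\noindent
\textbf{Step 2.} \emph{(A one-sided bound).}
We claim that, uniformly in $\theta$,
\begin{equation}\label{eq:onesided}
  q_\theta(\rho) \geq - C \rho^{-3}, \qquad \rho > 0 .
\end{equation}
Let $A_\theta(h)$ be the integral of $\varphi$ over the hyperplane
$\{x \cdot \theta = h\}$. This is a probability density with mean zero, and it is
log-concave by the Brunn--Minkowski inequality. We have
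\begin{equation}\label{eq:q}
  q_\theta(\rho) = \int_{\R} A_\theta(h) W(\rho h) \, dh, \qquad
  W(y) := \int_0^\infty r^2 \beta(r) \cos(ry) \, dr = -\tfrac12 \widehat{\beta}''(y).
\end{equation}
Choose $a > 0$ with $B(0,3a) \subset K$. Uniformly in $\theta$, the function $A_\theta$ is
bounded on $\R$ and bounded away from zero on $[-2a,2a]$. Thus the concave function
$\ell = \log A_\theta$ is uniformly Lipschitz on $[-a,a]$, and
$A_\theta'' = A_\theta (\ell'' + (\ell')^2) \leq C$ on $(-a,a)$ in the sense of
distributions.

Let $\rho \geq 1$ and $G(h) = \widehat{\beta}(\rho h) \geq 0$. Take
$\chi \in C_c^\infty((-a,a))$ with $0 \leq \chi \leq 1$ and $\chi = 1$ near $0$. Since
$\widehat{\beta}$ is a Schwartz function,
\[
  -2\rho^2 q_\theta(\rho)
  = \int A_\theta \, (\chi G)'' + \int A_\theta \, ((1-\chi) G)''
  \leq C \int \chi G + C\rho^{-1} \lesssim \rho^{-1}.
\]
This proves \eqref{eq:onesided} for $\rho \geq 1$. For $\rho \leq 1$ it holds because
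$\widehat{b}$ is bounded.

\medskip\noindent
\textbf{Step 3.} \emph{(The Mellin transform).}
By \eqref{eq:onesided}, the integral
\[
  m_\theta(\sigma) := \int_0^\infty q_\theta(\rho) \rho^{\sigma - 1} \, d\rho
\]
is well defined in $(-\infty,\infty]$ for $0 < \sigma \leq 2$. By Step 1, it is finite
and continuous for $0 < \sigma < 2$. We claim that
\begin{equation}\label{eq:mellin}
  m_\theta(\sigma) > 0, \qquad 0 < \sigma \leq 2 .
\end{equation}
The formula
\[
  c(\sigma) := \int_0^\infty W(y) y^{\sigma-1} \, dy
  = \Gamma(\sigma) \cos\frac{\pi\sigma}{2} \int_0^\infty r^{2-\sigma} \beta(r) \, dr
\]
holds for $0 < \sigma < 1$ by the classical cosine transform of $y^{\sigma-1}$, and for
$0 < \sigma < 3$ by analytic continuation. For $0 < \sigma < 1$, Fubini's theorem and
\eqref{eq:q} give
\[
  m_\theta(\sigma) = c(\sigma) \int_{\R} A_\theta(h) |h|^{-\sigma} \, dh > 0 .
\]
As $\sigma \uparrow 1$, the last integral is asymptotic to $2A_\theta(0)/(1-\sigma)$.
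Hence $m_\theta(1) = \pi A_\theta(0) \int_0^\infty r\beta(r) \, dr > 0$.

Since $\int_{\R} W = 0$, we may replace $A_\theta(h)$ by $A_\theta(h) - A_\theta(0)$ in
\eqref{eq:q}. For $1 < \sigma < 2$, Fubini's theorem then gives
$m_\theta(\sigma) = -c(\sigma) I_{A_\theta}(\sigma)$, which is positive by
Lemma \ref{lem:logconcave}. Lastly,
$m_\theta(2) = \lim_{\sigma \uparrow 2} m_\theta(\sigma)$, by monotone convergence for the
positive part of $q_\theta$ on $[1,\infty)$ and by dominated convergence for the rest.
As $c(2) < 0$, Lemma \ref{lem:logconcave} shows that $m_\theta(2) > 0$.

\medskip\noindent
\textbf{Step 4.} \emph{(Averaging with a slowly varying exponent).}
For $0 < \varepsilon \leq 1/2$, put $Y = (2+\varepsilon)/\varepsilon$ and
\[
  \Psi(y) = (2+\varepsilon) y - \tfrac{\varepsilon}{2} \max\{y,0\}^2, \qquad
  k = c_\varepsilon \int_{-\infty}^{Y} e^{\Psi(y)} \, D_{e^y} b \, dy,
\]
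where $c_\varepsilon > 0$ is chosen so that $\int k = 1$. On $(-\infty,Y]$ we have
$0 \leq \Psi' \leq 2 + \varepsilon$; moreover, $\Psi'$ is $\varepsilon$-Lipschitz and
$\Psi'(Y) = 0$. The kernel $k$ has the form \eqref{eq:mixture}. Since
$\int_{-\infty}^Y e^{\Psi(y) - 2y} \, dy < \infty$, we have
$\int w(r) r^{-1} \, dr < \infty$, and Step 1 shows that $\nabla k \in L^1$ and that
$\nabla^2 k$ is a finite measure. In particular, $k \in B^2_{1,\infty}$.

It remains to prove that $\re \widehat{k} \geq 0$ for some $\varepsilon$. Write
$\xi \neq 0$ as $\xi = \rho_0 e^{-s} \theta$. If $s \geq Y$, then $|e^y \xi| \leq \rho_0$
for all $y \leq Y$, so that $\re \widehat{k}(\xi) > 0$. If $s < Y$, then
$\re \widehat{k}(\xi)$ is a positive multiple of
\[
  J = \int_{\R} q_\theta(\rho_0 e^z) \, \omega(z) \, dz, \qquad
  \omega(z) := e^{\Psi(s+z) - \Psi(s)} \, \one_{(-\infty, Y-s]}(z).
\]
The integrand is nonnegative for $z \leq 0$. For $z \geq 0$ it is at least
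$-Ce^{-z/2}$, by \eqref{eq:onesided} and the bound $\omega(z) \leq e^{5z/2}$.

Suppose that $J \leq 0$ along a sequence of triples $(\varepsilon, s, \theta)$ with
$\varepsilon \to 0$. After passing to a subsequence, $\theta \to \theta_*$ and
$\Psi'(s) \to \sigma \in [0,2]$. Then $\omega(z) \to e^{\sigma z}$ for every $z \leq 0$.
If $\sigma = 0$, the integral over $z \leq 0$ tends to $+\infty$, and so does $J$. If
$\sigma > 0$, then $Y - s \geq \Psi'(s)/\varepsilon \to \infty$, so that
$\omega(z) \to e^{\sigma z}$ for all $z$. In this case Fatou's lemma and
\eqref{eq:mellin} give $\liminf J \geq \rho_0^{-\sigma} m_{\theta_*}(\sigma) > 0$. Both
cases contradict $J \leq 0$. Hence $\re \widehat{k} > 0$ for all sufficiently small
$\varepsilon$.
\end{proof}

\section{The domination principle}\label{sec:domination}
In this section $k$ is a $\gamma$-admissible kernel supported in $B(0,L)$, and
$p = d/\gamma$.

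\subsection{Functions vanishing on a closed set}
The pairing between $\CC^{-\gamma}$ and $\CC^\gamma$ diverges logarithmically. The next
lemma supplies the gain that is needed when the second factor vanishes on the
support of the first.

\begin{lemma}\label{lem:hardy}
Let $f \in \CC^\gamma$ be supported in a ball $B$ and vanish on a nonempty closed set
$E$. Then
\[
  \sum_{j=1}^m 2^{\gamma j} \int_{\dist(x,E) \leq 2^{-j}} |f(x)| \, dx
  \leq C \sqrt{m} \, \|f\|_{\CC^\gamma}, \qquad m \in \N,
\]
where $C$ depends only on $d$, $\gamma$ and $B$.
\end{lemma}

\begin{proof}
Assume that $\|f\|_{\CC^\gamma} = 1$. For $x$ in
$B' := \{x \in B : \dist(x,E) \leq 1/2\}$, let $j(x)$ be the largest $j \leq m$ with
$\dist(x,E) \leq 2^{-j}$. The sum is at most a constant times
$\int_{B'} 2^{\gamma j(x)} |f(x)| \, dx$. If $\gamma < 1$, this integrand is bounded by
(B3).

Let $\gamma = 1$. Then $\|f - P_j f\|_{L^\infty} \lesssim 2^{-j}$ and
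$\|\nabla^2 P_j f\|_{L^\infty} \lesssim 2^j$. Take $j = j(x)$ and $y \in E$ with
$|x - y| \leq 2^{-j}$. Taylor's formula for $P_j f$ at $x$ gives
\[
  2^j |f(x)| = 2^j |f(x) - f(y)| \lesssim 1 + |\nabla P_j f(x)|
  \lesssim 1 + M(|\nabla P_{m+1} f|)(x),
\]
where $M$ is the Hardy--Littlewood maximal operator and we used $P_j = P_j P_{m+1}$.
By almost orthogonality and (B2),
\[
  \|\nabla P_{m+1} f\|_{L^2}^2
  \lesssim \sum_{l \leq m+1} 4^l \|\Delta_l f\|_{L^2}^2 \lesssim m .
\]
The $L^2$-boundedness of $M$ and the Cauchy--Schwarz inequality on $B$ finish the
proof.
\end{proof}

\subsection{A rigidity property}
We first treat the case $g = 0$, in a local form.

\begin{proposition}\label{prop:rigidity}
Let $S$ be a real distribution on $\R^d$ such that $\chi S \in \CC^{-\gamma}$ for all
$\chi \in C_c^\infty(\R^d)$. If $S \ast k_i$ vanishes on $\supp S$ for every
$i \in \N_0$, then $S = 0$.
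\end{proposition}

\begin{proof}
We may assume that $E := \supp S$ is nonempty. Fix an even
$\eta \in C_c^\infty(B(0,1))$ with $\widehat{\eta} \geq 0$ and $\int \eta = 1$.

\medskip\noindent
\textbf{Step 1.} \emph{(An energy inequality).}
Let $\chi \in C_c^\infty(\R^d)$ be arbitrary, and choose
$\widetilde{\chi} \in C_c^\infty(\R^d)$ equal to $1$ on $\supp \chi + B(0,L+1)$. Put
$u = \chi S$ and $\widetilde{u} = \widetilde{\chi} S$. Then
\[
  u \ast k_i = F^i + C_i \widetilde{u}, \qquad
  F^i := \chi \, (\widetilde{u} \ast k_i) = \chi \, (S \ast k_i).
\]
The function $F^i$ vanishes on $E$, and $\|F^i\|_{\CC^\gamma} \lesssim 2^{2\gamma i}$ by
\eqref{eq:conv} and (B1). Since $u$ is real,
\[
  \langle u \ast k_i, u \ast \eta_j \rangle
  = (2\pi)^{-d} \int |\widehat{u}(\xi)|^2 \, \re \widehat{k}(2^{-i}\xi) \,
    \widehat{\eta}(2^{-j}\xi) \, d\xi .
\]
Both $\re \widehat{k}$ and $\widehat{\eta}$ are nonnegative, and both exceed $1/2$ on some
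ball $B(0,c)$. Thus, for all $j \geq i$,
\begin{equation}\label{eq:energy}
  \mathcal{E}_i := \int_{|\xi| < c 2^i} |\widehat{u}(\xi)|^2 \, d\xi
  \lesssim |\langle F^i, u \ast \eta_j \rangle|
     + |\langle C_i \widetilde{u}, u \ast \eta_j \rangle| .
\end{equation}
Note that $u \ast \eta_j$ is supported in $\{\dist(\cdot,E) \leq 2^{-j}\}$.

\medskip\noindent
\textbf{Step 2.} \emph{(A first gain of regularity).}
Let $n = \lceil 2^{2i/3} \rceil \geq i$. We have
$\|u \ast \eta_j\|_{L^\infty} \lesssim 2^{\gamma j}$ by \eqref{eq:conv}. Hence
Lemma \ref{lem:hardy}, with $m = 2n$, provides an index $j \in (n,2n]$ such that
\[
  |\langle F^i, u \ast \eta_j \rangle| \lesssim 2^{2\gamma i} n^{-1/2} .
\]
Put $\delta = \gamma/n$. By (B2),
\[
  \|u\|_{H^{-\gamma-\delta}}^2 + \|\widetilde{u}\|_{H^{-\gamma-\delta}}^2
  \lesssim \sum_{l \geq 0} 4^{-\delta l} \lesssim n .
\]
As $\delta j \leq 2$, it follows also that
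$\|u \ast \eta_j\|_{H^{-\gamma+\delta}}
  \lesssim 2^{2\delta j} \|u\|_{H^{-\gamma-\delta}} \lesssim \sqrt{n}$.
Lemma \ref{lem:commutator}(ii), with $a = \gamma - \delta$ and $b = \gamma + \delta$, now
gives
\[
  |\langle C_i \widetilde{u}, u \ast \eta_j \rangle| \lesssim 2^{(2\gamma - 1)i} n .
\]
Inserting both bounds into \eqref{eq:energy} yields
$\mathcal{E}_i \lesssim 2^{(2\gamma - 1/3)i}$ for all $i$. Since $\chi$ was arbitrary,
$S \in H^{-\sigma}_{\loc}$ for every $\sigma > \max\{\gamma - 1/6, 0\}$, and so for some
$\sigma \in (0,\gamma)$.

\medskip\noindent
\textbf{Step 3.} \emph{(Conclusion).}
Suppose that $S \in H^{-\sigma}_{\loc}$ with $0 < \sigma < \gamma$, and fix
$\tau \in (\sigma,\gamma)$. For fixed $i$, the compactly supported function $F^i$ is
$\tau$-H\"older and vanishes on $E$. It is therefore $O(2^{-\tau j})$ on the support of
$u \ast \eta_j$, whereas $\|u \ast \eta_j\|_{L^2} \lesssim 2^{\sigma j}$. Thus the first
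term on the right of \eqref{eq:energy} tends to $0$ as $j \to \infty$. Estimating the
second term by Lemma \ref{lem:commutator}(ii) with $a = b = \sigma$, we obtain
\begin{equation}\label{eq:bootstrap}
  \mathcal{E}_i \lesssim 2^{(2\sigma - 1)i}, \qquad i \in \N_0 .
\end{equation}
If $\sigma < 1/2$, letting $i \to \infty$ gives $u = 0$ for every $\chi$, that is, $S = 0$.
If $\sigma \geq 1/2$, then \eqref{eq:bootstrap} shows that $S \in H^{-\sigma'}_{\loc}$ for
every $\sigma' > \sigma - 1/2$. Since $\sigma < 1$, we can take $\sigma' < 1/2$, and the
previous case applies.
\end{proof}

\subsection{Peetre-type maximal function}
For a tempered distribution $S$ and $i \in \N_0$, define
\[
  S^{**}_i(x) := \sup_{j \geq i} \, \sup_{y \in \R^d}
  \frac{2^{-\gamma(j-i)} |P_j S(y)|}{(1 + 2^i |x-y|)^2}, \qquad x \in \R^d .
\]
If $S \in \CC^{-\gamma}$, then $S^{**}_i$ is finite by \eqref{eq:conv}. For $j \geq i$ we
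have $1 + 2^i|x-z| \leq (1 + 2^i|x-y|)(1 + 2^j|y-z|)$, and consequently
\begin{equation}\label{eq:transitive}
  \frac{2^{-\gamma(j-i)} S^{**}_j(y)}{(1 + 2^i|x-y|)^2} \leq S^{**}_i(x) .
\end{equation}
The following lemma is a quantitative form of Proposition \ref{prop:rigidity}.

\begin{lemma}\label{lem:compactness}
There is $R \in \N$ such that every real tempered distribution $S$ with
$S^{**}_0(0) < \infty$ satisfies
\[
  |P_0 S(0)| \leq \tfrac12 S^{**}_0(0)
  + R \sup \big\{ |(S \ast k_l)(z)| : 0 \leq l \leq R, \ z \in \supp S, \ |z| \leq R \big\},
\]
where the supremum of the empty set is $0$.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{eq:local}
  \|\chi S\|_{\CC^{-\gamma}} \leq C_\chi \, S^{**}_0(0), \qquad \chi \in C_c^\infty(\R^d).
\end{equation}
Choose a Schwartz function $\zeta$ without zeros on $\supp \chi$ and with
$\supp \widehat{\zeta} \subset B(0,1/4)$. Then
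$\|\zeta \Delta_j S\|_{L^\infty} \lesssim 2^{\gamma j} S^{**}_0(0)$. The spectrum of
$\zeta \Delta_j S$ lies in $\{2^{j-2} \leq |\xi| \leq 2^{j+2}\}$ for $j \geq 1$, and in
$B(0,4)$ for $j = 0$. Thus $\|\zeta S\|_{\CC^{-\gamma}} \lesssim S^{**}_0(0)$, and
multiplication by $\chi/\zeta$ gives \eqref{eq:local}.

Suppose that the lemma fails. Then for each $R \in \N$ there is a real distribution
$S^R$ with $(S^R)^{**}_0(0) = 1$, $|P_0 S^R(0)| > 1/2$, and
\begin{equation}\label{eq:small}
  |(S^R \ast k_l)(z)| \leq 1/R, \qquad 0 \leq l \leq R, \ z \in \supp S^R, \ |z| \leq R .
\end{equation}
The sequence is bounded in $\mathcal{S}'(\R^d)$, so a subsequence converges to some $S$
with $S^{**}_0(0) \leq 1$ and $|P_0 S(0)| \geq 1/2$. For fixed $l$, the functions
$S^R \ast k_l$ are locally bounded in $\CC^\gamma$ by \eqref{eq:local} and
\eqref{eq:conv}. Along the subsequence they therefore converge to $S \ast k_l$ locally
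uniformly. Every point of $\supp S$ is a limit of points $z_R \in \supp S^R$, so
\eqref{eq:small} shows that $S \ast k_l = 0$ on $\supp S$. Proposition
\ref{prop:rigidity} gives $S = 0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:domination}}
By (B4), $\|k_m\|_{L^{p'}} = 2^{\gamma m} \|k\|_{L^{p'}} < \infty$. Hence
\eqref{eq:domination} and H\"older's inequality give
\[
  |(S \ast k_m)(z)| \lesssim 2^{\gamma m} \|g\|_{L^p(B(z, 2^{-m}L))},
  \qquad z \in \supp S, \ m \in \N_0 .
\]
Apply Lemma \ref{lem:compactness} to the distribution $S(y + 2^{-j} \cdot)$. For all
$y \in \R^d$ and $j \in \N_0$, this yields
\[
  |P_j S(y)| \leq \tfrac12 S^{**}_j(y) + C \, 2^{\gamma j} \|g\|_{L^p(B(y, 2^{-j}(R+L)))} .
\]
Fix $x$ and $i$, multiply by $2^{-\gamma(j-i)} (1 + 2^i|x-y|)^{-2}$, and take the
supremum over $y$ and $j \geq i$. For $z$ in the ball on the right we have
$1 + 2^i|x-z| \lesssim 1 + 2^i|x-y|$. Together with \eqref{eq:transitive}, this gives
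\[
  S^{**}_i(x) \leq \tfrac12 S^{**}_i(x)
  + C \bigg( 2^{id} \int_{\R^d} \frac{g(z)^p}{(1 + 2^i|x-z|)^{2p}} \, dz \bigg)^{1/p} .
\]
Since $S^{**}_i(x)$ is finite, the first term on the right can be absorbed. As $2p > d$,
integration in $x$ shows that
$\|P_i S\|_{L^p} \leq \|S^{**}_i\|_{L^p} \lesssim \|g\|_{L^p}$ uniformly in $i$. Because
$1 < p < \infty$, it follows that $S \in L^p$.

Now $S \ast k_i \to S$ and $g \ast k_i \to g$ in $L^p$, hence almost everywhere along a
subsequence. Therefore \eqref{eq:domination} gives $|S| \leq g$ almost everywhere on
$\supp S$. Off the support, $S = 0$. \qed

\section{Centered divergence theorems}\label{sec:divergence}

\subsection{From pointwise to distributional bounds}
Baire's theorem removes the uniformity that is required in Theorem
\ref{thm:domination}.

\begin{proposition}\label{prop:baire}
Let $k$ be $\gamma$-admissible and $0 \leq g \in L^{d/\gamma}(\R^d)$. Let $v$ be a bounded
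Borel vector field on $\R^d$ such that $T := \Div v \in \CC^{-\gamma}$. Let $U$ be open and
let $Z \subset U$ be negligible for $v$. Suppose that
$\limsup_{i \to \infty} |(T \ast k_i)(x)|$ is finite for all $x \in U \setminus Z$ and is
at most $g(x)$ for almost all $x \in U$. Then $T|_U$ is a function, and $|T| \leq g$
almost everywhere in $U$.
\end{proposition}

\begin{proof}
Let $G$ be the largest open subset of $U$ on which $T$ is a function with $|T| \leq g$.
Let $g_0$ be this function, extended by zero outside $G$. Suppose that
$E := U \setminus G$ is nonempty. Write $Z = \bigcup_m Z_m$ with compact sets $Z_m$ as in
the definition of negligibility, and put
\[
  E_m := \{ x \in E : |(T \ast k_i)(x)| \leq m \text{ for all } i \in \N_0 \} .
\]
The sets $E_m$ and $E \cap Z_m$ are closed in the locally compact space $E$, and they
cover it. By Baire's theorem, there are $m$ and an open ball $B \subset U$ meeting $E$
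such that $E \cap B \subset E_m$ or $E \cap B \subset Z_m$. In both cases we show that
$B \subset G$, which is a contradiction. Let $\chi \in C_c^\infty(B)$.

\medskip\noindent
\textbf{Case 1.} \emph{($E \cap B \subset E_m$).}
The distribution $S = \chi (T - g_0)$ belongs to $\CC^{-\gamma}$ by (B1) and (B4), and it
is supported in $E \cap B$. By Lemma \ref{lem:commutator}(i),
\[
  |S \ast k_i| \leq \|\chi\|_{L^\infty} (m + g \ast k_i) + C
  \qquad \text{on } \supp S .
\]
Thus \eqref{eq:domination} holds with $g$ replaced by $C'(g + \one_{B'})$, where $B'$ is a
sufficiently large ball. Theorem \ref{thm:domination} gives $S \in L^{d/\gamma}$. Since
$\chi$ was arbitrary, $T \in L^{d/\gamma}_{\loc}(B)$. Then a subsequence of $T \ast k_i$
converges to $T$ almost everywhere in $B$, and so $|T| \leq g$ almost everywhere in $B$.

\medskip\noindent
\textbf{Case 2.} \emph{($E \cap B \subset Z_m$).}
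Given $0 < \varepsilon < 1$, choose finitely many nonoverlapping dyadic cubes $Q_\nu$ of
side lengths $s_\nu \leq \varepsilon$ such that $Z_m$ lies in the interior of their union
and $\sum_\nu s_\nu^{d-1} \lesssim \HH(Z_m) + \varepsilon$. By a lemma of Harvey and Polking
\cite[Lemma 3.1]{hp}, there are smooth functions $\chi_\nu$ supported in
$\frac32 Q_\nu$, with $|\chi_\nu| + s_\nu |\nabla \chi_\nu| \lesssim 1$, whose sum equals $1$
on $\bigcup_\nu Q_\nu$. Since constant fields are divergence free,
\[
  |\langle T - g_0, \chi \rangle|
  \leq \sum_\nu |\langle T - g_0, \chi \chi_\nu \rangle|
  \lesssim \sum_\nu s_\nu^{d-1}
  \Big( \operatorname*{osc}_{\frac32 Q_\nu} v + \|g\|_{L^d(\frac32 Q_\nu)} \Big) .
\]
The bracket is bounded. If $v$ is continuous, it tends to $0$ uniformly in $\nu$ as
$\varepsilon \to 0$; otherwise $\HH(Z_m) = 0$. In either case the right-hand side tends to
$0$. Hence $T = g_0$ on $B$.
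\end{proof}

\subsection{Proofs of Theorems \ref{thm:morera}, \ref{thm:div} and \ref{thm:holder}}

\begin{proof}[Proof of Theorem \ref{thm:div}]
The first assertion is local. After multiplying $v$ and $g$ by a cutoff function and
shrinking $U$, we may assume that $v$ is bounded on $\R^d$ and that
$0 \leq g \in L^d(\R^d)$. Then $T = \Div v \in \CC^{-1}$ by (B3).

Let $k$ be the kernel of Proposition \ref{prop:kernel}. Since $\nabla k \in L^1$, the
continuous function $T \ast k_i$ is given by
$(T \ast k_i)(x) = \int v(x-y) \cdot \nabla k_i(y) \, dy$. The identity
$\nabla k = \int w(r) \nabla D_r \varphi \, dr$ holds in the sense of finite measures,
because $\int w(r) r^{-1} \, dr < \infty$. It may therefore be tested against bounded Borel
functions. As $\nabla \one_K = - n \, \HH|_{\partial K}$, we obtain
\begin{equation}\label{eq:flux}
  (T \ast k_i)(x) = \int_0^\infty w(r) \, \Phi_v(x, 2^{-i} r) \, dr, \qquad x \in \R^d .
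\end{equation}
Since $w$ is a probability density with bounded support,
$\limsup_i |(T \ast k_i)(x)| \leq \overline{D}_K v(x)$. Proposition \ref{prop:baire} with
$\gamma = 1$ now proves the first assertion.

If $v$ is continuous, its mollifications converge to $v$ locally uniformly, and their
divergences converge to $\Div v$ in $L^1_{\loc}$. This gives the Gauss--Green formula. In
particular, $\Phi_v(x,r)$ is the mean of $\Div v$ over $x + rK$, which tends to
$\Div v(x)$ at every Lebesgue point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
We may assume that $\alpha < 1$. Choose $\gamma$ with
$\max\{1 - \alpha, d/q\} \leq \gamma < 1/2$ and localize as above. Then
$T = \Div v \in \CC^{-\gamma}$ and $g \in L^{d/\gamma}(\R^d)$. Let $k$ be the kernel of
Lemma \ref{lem:general}. The function $T \ast D_r \varphi = \Phi_v(\cdot, r)$ is continuous
and is bounded by $C r^{\alpha - 1}$. Since $\int w(r) r^{\alpha - 1} \, dr < \infty$, both
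sides of \eqref{eq:flux} are continuous. They agree as distributions, and hence
everywhere. The rest of the previous proof applies without change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:morera}]
Write $f = a + ib$. The real and imaginary parts of the integral in \eqref{eq:morera} are
the fluxes of the fields $(-b,-a)$ and $(a,-b)$ through $\partial(z + rK)$. By Theorem
\ref{thm:div} with $g = 0$, both fields are divergence free. These two equations say that
$\overline{\partial} f = 0$ in the sense of distributions, and Weyl's lemma completes the
proof.
\end{proof}

\begin{remark}
The same proof shows that, in Theorem \ref{thm:morera}, it suffices to have the bound
$O(r^2)$ outside a negligible set and $o(r^2)$ almost everywhere. Simple examples show
that none of the following hypotheses can be dropped.
\begin{enumerate}[(i)]
  \item \emph{Local boundedness.} The function $f(z) = z^{-2}$, with $f(0) = 0$, satisfies
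  \eqref{eq:morera} at every point.
  \item \emph{Control on null sets.} If $F$ is the Cantor function, then $f(z) = F(\re z)$
  is continuous and satisfies \eqref{eq:morera} almost everywhere.
  \item \emph{A condition on the position of $K$.} If $0 \notin K$, choose a line through
  $0$ that misses $K$. The indicator function of a half-plane bounded by this line
  satisfies \eqref{eq:morera} at every point.
\end{enumerate}
\end{remark}

\end{document}
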